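\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HD}{\mathrm{H}}
\newcommand{\NG}{\mathbf{N}_G(C)}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}

\title[Characters above head characters]{A short proof of the correspondence\\ above Isaacs' head characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

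\begin{abstract}
Let $C$ be a Carter subgroup of a solvable normal subgroup $N$ of a finite group $G$. Arranz proved that there is an equivariant bijection from the head characters of $N$ to the linear characters of $C$ under which the corresponding character triples are isomorphic. We give a short proof of this theorem and its consequences, using only textbook results. Our bijection is given by an explicit rule that depends only on $N$ and $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a Carter subgroup of a finite solvable group $N$, that is, a self-normalizing nilpotent subgroup. Isaacs \cite{I22} defined the set $\HD(N)\subseteq\Irr(N)$ of \emph{head characters}; the definition is recalled in Section~\ref{s:main}. He proved that $|\HD(N)|=|\Lin(C)|$ and that the degrees of head characters divide $|N:C|$. Navarro showed that $\HD(N)=\Irr(N)$ only if $N$ is abelian \cite{N22}. He also showed that some bijection $\HD(N)\to\Lin(C)$ preserves fields of values, and remarked that no canonical bijection was known \cite{N25}. The strongest result in this direction is Arranz's \cite[Theorem~A]{A}, which consists of (1)--(3) below.

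\begin{thmA}
There is a bijection ${}^*\colon\HD(N)\to\Lin(C)$, given by a rule depending only on $N$ and $C$, that commutes with Galois automorphisms and with the automorphisms of $N$ that stabilize $C$. For every finite group $G$ with $N\nor G$, the following hold.
\begin{enumerate}
\item The bijection is $\NG\times\Gal(\mathbb Q_{|G|}/\mathbb Q)$-equivariant, and the character triples $(G_\theta,N,\theta)$ and $(\NG_{\theta^*},C,\theta^*)$ are isomorphic for every $\theta\in\HD(N)$.
\item Let $\mathcal A$ be the set of irreducible characters of $G$ lying over members of $\HD(N)$. There is a bijection $'\colon\mathcal A\to\Irr(\NG/C')$ such that $\chi(1)/\chi'(1)=\theta(1)$ whenever $\chi$ lies over $\theta\in\HD(N)$. This ratio divides $|N:C|$.
\item The class numbers satisfy $k(G)\ge k(\NG/C')$, with equality if and only if $N$ is abelian.
\end{enumerate}
\end{thmA}

\subsection*{The earlier proof}
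The only earlier proof we know is the one in \cite{A}. It starts from two theorems of Isaacs on fully ramified sections, \cite[Theorem~9.1]{I73} and \cite[Theorem~B]{I82}, and goes into their proofs to make the two correspondences compatible. Two interlocking inductions then treat four cases: induction, restriction, and coprime and non-coprime full ramification. The resulting bijections are glued along orbits. Several results of \cite{I22} and \cite[Theorem~B]{N22} are also needed.

\subsection*{What is new}
We use none of those results, and take only the definition of $\HD(N)$ from the literature on head characters. A single construction (Proposition~\ref{p:step}) replaces the four cases. It divides a homogeneous component of a representation by its multiplicity space. A determinant condition makes the result unique, so equivariance is automatic, and there is nothing to reconcile or glue. The same division, applied to a projective representation, gives the isomorphism of character triples. The uniqueness also gives the choice-free rule in the first sentence of Theorem~A, which is not in \cite{A}.

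The construction needs one lifting result, Lemma~\ref{l:lift}, which we prove in full from a congruence between traces. In substance this lemma is a case of the extension theorems of Dade \cite{D} and Isaacs \cite{I82}. The use of tensor induction comes from that circle of ideas, and the congruence is an instance of the Brauer homomorphism. Transferring characters by a linear action on a multiplicity space is Ladisch's method of ``magic representations'' \cite{L1}. For the normalization by determinants in the coprime fully ramified case, see \cite{L2}.

\subsection*{Standard facts used}
We use Clifford's and Gallagher's theorems \cite[Chapter~6]{CT} and the following facts.

\begin{itemize}
\item[(F1)] The Carter subgroups of $N$ are conjugate, and $C$ maps onto every nilpotent quotient of $N$ \cite{C}.
\item[(F2)] Let $S$ act coprimely on a finite abelian group $X$. Then $X=\cent_X(S)\times[X,S]$. Suppose that $\cent_X(S)=1$. Then $S$ has no nontrivial fixed point on $\Irr(X)$ or on any $S$-invariant section of $X$. Moreover, if $X\rtimes S$ acts on a set and $X$ is transitive, then $S$ fixes exactly one point (Glauberman's lemma \cite[13.8, 13.9]{CT}).
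\item[(F3)] Let $(G,N,\chi)$ be a character triple. Any representation affording $\chi$ extends to a projective representation of $G$ whose factor set equals $1$ whenever one argument lies in $N$ \cite[11.2]{CT}. Such a projective representation is \emph{associated} with $\chi$. Let $(H,U,\xi)$ be a second triple, with $G=NH$ and $U=N\cap H$. If there are projective representations associated with $\chi$ and $\xi$ whose factor sets agree on $H\times H$, then the triples are isomorphic \cite[Theorem~10.13]{N18}.
\item[(F4)] An isomorphism between $(G,N,\chi)$ and $(H,U,\xi)$ gives a bijection $\Irr(G|\chi)\to\Irr(H|\xi)$ that multiplies degrees by $\xi(1)/\chi(1)$ \cite[11.24]{CT}.
\end{itemize}

\section{A lifting lemma}

Let $M$ be a complex vector space of finite dimension $e\ge1$, and put $E=\End(M)$. Let $A\le\PGL(M)$ be a finite elementary abelian $p$-group that is irreducible, meaning that it stabilizes no proper nonzero subspace. Choose a representative $\hat a\in\SL(M)$ of each $a\in A$, with $\hat1=1$. The equation $\hat a\hat b=\langle a,b\rangle\hat b\hat a$ defines a bimultiplicative pairing $A\times A\to\mathbb C^\times$, invariant under the normalizer of $A$.

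The $\hat a$ span an irreducible subalgebra of $E$, so they span $E$. If $a\neq1$, then $\hat a$ is not central in $E$, so $\langle b,a\rangle\ne1$ for some $b$. Conjugating by $\hat b$ then gives $\tr\hat a=0$. Hence $\tr(\hat a\hat b^{-1})=e\delta_{ab}$, and the $\hat a$ form a basis of $E$. In particular $e^2=|A|$, so $e$ is a power of $p$. Expanding $x$ in this basis gives
\begin{equation}\label{e:trace}
e\tr(xy)=\sum_{a\in A}\tr(x\hat a^{-1})\tr(\hat ay)\qquad(x,y\in E).
\end{equation}
Under conjugation, the lines $\mathbb C\hat a$ afford distinct characters of $A$, so they are the only $A$-invariant lines in $E$. That is,
\begin{equation}\label{e:self}
\cent_{\PGL(M)}(A)=A.
\end{equation}

A \emph{lift} of a subgroup $\Gamma\le\PGL(M)$ is a homomorphism $\rho\colon\Gamma\to\GL(M)$ such that $\rho(g)$ represents $g$ for every $g\in\Gamma$.

\begin{lem}\label{l:lift}
Let $\Gamma\le\PGL(M)$ be a finite group normalizing $A$. Let $S\nor\Gamma$ be a nilpotent $p'$-group with $\cent_A(S)=1$. Then $\Gamma$ has a lift whose determinant is trivial on $S$.
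\end{lem}

\begin{proof}
It suffices to find any lift $\rho$. Indeed, choose an integer $t$ with $1+te\equiv0\pmod{|S|}$. Then the lift $(\det\rho)^t\rho$ has determinant $(\det\rho)^{1+te}$, which is trivial on $S$.

\smallskip
\emph{Step 1: $S$ has prime order $r$.}
Let $\hat\Gamma$ be the preimage of $\Gamma$ in $\SL(M)$, and let $Z$ be its subgroup of scalars, of order $e$. The preimage of $S$ is $Z\times\langle z\rangle$ with $z$ of order $r$. Thus $\langle z\rangle\nor\hat\Gamma$, and $D=\cent_{\hat\Gamma}(z)$ is normal in $\hat\Gamma$ with cyclic quotient.

Let $x,y\in D$. The traces in \eqref{e:trace} are algebraic integers, because the preimage of $A\Gamma$ in $\SL(M)$ is finite. A summand is unchanged if $\hat a$ is rescaled or conjugated by $z$, so the summands are constant on the $S$-orbits in $A$. Every orbit except $\{1\}$ has length $r$. Therefore
\[
e\tr(xy)\equiv\tr(x)\tr(y)\pmod r.
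\]
Let $F$ be the quotient of the ring of algebraic integers by a maximal ideal containing $r$. The congruence shows that $f(x)=\tr(x)/e$ defines a homomorphism $f\colon D\to F^\times$. It is invariant under conjugation by $\hat\Gamma$, and it is injective on $Z$ because $r\nmid e$.

So $\ker f\nor\hat\Gamma$, and $D/\ker f$ is a central subgroup of $\hat\Gamma/\ker f$ with cyclic quotient. Hence $\hat\Gamma/\ker f$ is abelian, and $Z$ embeds in it. The character $c\cdot1\mapsto c$ of $Z$ therefore extends to a complex linear character $\lambda$ of $\hat\Gamma$. The homomorphism $x\mapsto\lambda(x)^{-1}x$ is trivial on $Z$ and defines a lift of $\Gamma$.

\smallskip
\emph{Step 2: the general case.}
We may assume that $A\neq1$. Let $B$ run over the kernels in $S$ of the simple $\mathbb F_pS$-submodules of $A$, and let $A_B$ be the product of those with kernel $B$. By Maschke's theorem, $A$ is the direct product of the $A_B$. Two simple submodules that pair nontrivially are dual, and so have the same kernel. Hence the subalgebras $E_B=\operatorname{span}\{\hat a:a\in A_B\}$ commute with one another, and
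\[
E=\bigotimes_B E_B.
\]
As $E$ is simple, so is each $E_B$; write $E_B=\End(M_B)$. Conjugation $x\mapsto{}^gx$ by $g\in\Gamma$ maps $E_B$ onto $E_{gBg^{-1}}$.

Fix $B$ and put $\Gamma_B=\mathbf N_\Gamma(B)$. In $\Aut(E_B)=\PGL(M_B)$, the group $A_B$ embeds as an irreducible subgroup normalized by the image of $\Gamma_B$. The image of $B$ is a $p'$-group centralizing $A_B$, so it is trivial by \eqref{e:self}. Thus the image of $S$ is $S/B$. This nontrivial nilpotent group has a faithful simple module, so its center is cyclic. A central subgroup of prime order is therefore characteristic in $S/B$. It has no nontrivial fixed point on a faithful simple module, and hence none on $A_B$. So Step~1 applies to the image of $\Gamma_B$, and makes $M_B$ a $\mathbb C\Gamma_B$-module with
\begin{equation}\label{e:compat}
g(xm)=({}^gx)(gm)
\end{equation}
for $g\in\Gamma_B$, $x\in E_B$ and $m\in M_B$.

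We finish by tensor induction. For one $B$ in each $\Gamma$-orbit, form the induced module $\bigoplus_{g\in\Gamma/\Gamma_B}gM_B$. Let $E_{gBg^{-1}}$ act on $gM_B$ by the formula \eqref{e:compat}. This action does not depend on the coset representative $g$, and we take $gM_B$ as our model of $M_{gBg^{-1}}$. Now $\Gamma$ permutes all the spaces $M_B$, and \eqref{e:compat} holds for all $B$ and all $g\in\Gamma$. So $\Gamma$ acts linearly on $\bigotimes_BM_B$ by
\[
g\Bigl(\bigotimes_Bm_B\Bigr)=\bigotimes_B g\,m_{g^{-1}Bg},
\]
and \eqref{e:compat} holds on this space for all $x\in E$. This space is the simple $E$-module, so we may identify it with $M$. Then \eqref{e:compat} says that the action is a lift of $\Gamma$.
\end{proof}

\section{Descending one section}

For $K\nor N$, let $\Ext(N|K)$ be the set of $\chi\in\Irr(N)$ such that $\chi_K$ is irreducible.

\begin{pro}\label{p:step}
Let $L\le K\le N$ be normal subgroups of a finite group $G$. Let $H\le G$ satisfy $G=KH$ and $K\cap H=L$, and put $U=N\cap H$. Assume that $K/L$ is an elementary abelian $p$-group and that $U/L=P/L\times Q/L$ is nilpotent, with Sylow $p$-subgroup $P/L$. Assume also that
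\[
[K,P]\le L\qquad\text{and}\qquad\cent_{K/L}(Q)=1.
\]
Then there is a bijection $\Ext(N|K)\to\Ext(U|L)$, $\chi\mapsto\chi^\circ$, with the following properties.
\begin{enumerate}
\item[(a)] $(\chi^\circ)_L$ is a constituent of $\chi_L$, and $\chi(1)/\chi^\circ(1)$ is an integer dividing $|N:U|$.
\item[(b)] The bijection depends only on $N$, $K$ and $U$. It commutes with Galois automorphisms and with the automorphisms of $N$ that stabilize $K$ and $U$.
\item[(c)] The triples $(G_\chi,N,\chi)$ and $(H_{\chi^\circ},U,\chi^\circ)$ are isomorphic.
\end{enumerate}
\end{pro}

\begin{proof}
The group $K/L$ is transitive on the irreducible characters of $L$ under a given $\theta\in\Irr(K)$. The group $\Irr(K/L)$ is transitive, by multiplication, on the irreducible characters of $K$ over a given $\varphi\in\Irr(L)$. By (F2), ``lying over'' is therefore a bijection between the $Q$-invariant members of $\Irr(K)$ and those of $\Irr(L)$. As $Q\nor H$, corresponding characters have the same stabilizer in $H$.

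Fix corresponding $\theta$ and $\varphi$ whose stabilizer $T=H_\theta=H_\varphi$ contains $U$. To define the bijection, it suffices to match the extensions of $\theta$ to $N$ with the extensions of $\varphi$ to $U$. We do not assume that either exist.

\smallskip
\emph{The multiplicity space.}
Let $\X\colon K\to\GL(V)$ afford $\theta$, and let $\Y\colon L\to\GL(W)$ afford $\varphi$. Write the $\varphi$-homogeneous component of $V$ as
\[
V_\varphi=W\otimes M,
\]
where $l\in L$ acts as $\Y(l)\otimes1$, and put $e=\dim M$. For $g\in K_\varphi T$, say that $x\in\GL(V)$ \emph{induces} $g$ if $x\X(k)x^{-1}=\X(gkg^{-1})$ for all $k\in K$. Define in the same way, using $\Y$ and $L$, when $y\in\GL(W)$ induces $g$. Since $g$ fixes $\theta$ and $\varphi$, such $x$ and $y$ exist, and they are unique up to scalars.

The operator $x$ preserves $V_\varphi$, and $(y\otimes1)^{-1}x$ commutes with $L$ there. By Schur's lemma, $x|_{V_\varphi}=y\otimes m$ for some $m\in\GL(M)$. Sending $g$ to the class of $m$ defines a homomorphism
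\[
\pi\colon K_\varphi T\to\PGL(M)
\]
that is trivial on $L$.

Put $A=\pi(K_\varphi)$, $\Gamma=\pi(T)$ and $S=\pi(Q)$. By Clifford theory $K_\varphi$ is irreducible on $V_\varphi$, so $A$ is irreducible. As $A$ is a $Q$-invariant section of $K/L$, we have $\cent_A(S)=1$. The group $\pi(P)$ centralizes both $A$ and $S$, so $\pi(P)\le\cent_A(S)=1$ by \eqref{e:self}. Composing $\pi$ with the lift from Lemma~\ref{l:lift}, we obtain a representation $\rho\colon T\to\GL(M)$ that is trivial on $P$ and has determinant $1$ on $U$.

For each $h\in T$, the equation
\begin{equation}\label{e:match}
x|_{V_\varphi}=y\otimes\rho(h)
\end{equation}
now defines a bijection $x\leftrightarrow y$ between the operators inducing $h$ on $V$ and those inducing $h$ on $W$. These bijections respect products and scalar multiples, and they match $\X(l)$ with $\Y(l)$ for $l\in L$.

\smallskip
\emph{The bijection, and \textup{(a)}.}
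By Schur's lemma, each extension of $\theta$ to $N$ is afforded by exactly one representation extending $\X$, and likewise for $\varphi$, $U$ and $\Y$. We have $N=KU$ and $K\cap U=L$. So to extend $\X$ to $N$ is to give a homomorphism $u\mapsto x_u$ on $U$ that agrees with $\X$ on $L$ and is such that $x_u$ induces $u$. Equation \eqref{e:match} matches these homomorphisms bijectively with the representations of $U$ extending $\Y$. This defines $\chi\mapsto\chi^\circ$. Since $e^2=|A|$ divides $|K_\varphi:L|$, the ratio $\chi(1)/\chi^\circ(1)=e|K:K_\varphi|$ divides $|K:L|=|N:U|$.

\smallskip
\emph{Proof of \textup{(b)}.}
Let $\chi_{U,\varphi}$ be the part of $\chi_U$ lying over $\varphi$, that is, the character of $U$ on $V_\varphi$. We claim that $\chi^\circ$ is the unique extension $\xi$ of $\varphi$ to $U$ such that
\begin{equation}\label{e:rule}
\chi_{U,\varphi}=\Psi\xi\quad\text{for some character $\Psi$ of $U/P$ with $\det\Psi=1$.}
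\end{equation}
By \eqref{e:match}, $\chi^\circ$ has this property, with $\Psi$ the character of $\rho_U$. Suppose that $\xi_1$ has it too, with character $\Psi_1$. By Gallagher's theorem, $\xi_1=\lambda\chi^\circ$ for some $\lambda\in\Lin(U/L)$, and $\Psi=\lambda\Psi_1$. Restricting to $P$ gives $\lambda_P=1$, and taking determinants gives $\lambda^e=1$. As $e$ is a power of $p$ and $U/P$ is a $p'$-group, $\lambda=1$. This proves the claim.

Recall that $\varphi$ is the unique $U$-invariant irreducible constituent of $\chi_L$. So the rule \eqref{e:rule} involves only $N$, $K$, $U$ and $\chi$, and it is preserved by the automorphisms in (b).

\smallskip
\emph{Proof of \textup{(c)}.}
By (b), $H_{\chi^\circ}=H_\chi\le T$. Also $G_\chi=NH_\chi$ and $N\cap H_\chi=U$. Let $\PP$ be a projective representation of $G_\chi$ associated with $\chi$ and extending $\X$. For $h\in H_\chi$, the operator $\PP(h)$ induces $h$, so we may define $\PP^\circ(h)\in\GL(W)$ by
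\[
\PP(h)|_{V_\varphi}=\PP^\circ(h)\otimes\rho(h).
\]
Since $\rho$ is a homomorphism, $\PP^\circ$ is a projective representation of $H_\chi$ whose factor set is the restriction of that of $\PP$. Its restriction to $U$ affords $\chi^\circ$. So it is associated with $\chi^\circ$, and (F3) gives (c).
\end{proof}

For example, let $N=\SL_2(3)$, $K=Q_8$ and $U=C$, a cyclic group of order $6$. The rational irreducible character $\chi$ of degree $2$ has $\chi_U=(\omega+\bar\omega)\varepsilon$, where $\omega$ and $\varepsilon$ are linear of orders $3$ and $2$. The rule \eqref{e:rule} gives $\chi^\circ=\varepsilon$.

\section{Proof of Theorem A}\label{s:main}

Let $K=N^\infty$ be the last term of the lower central series of $N$. Then $K=[K,N]$, and $N=KC$ by (F1). For a prime $p$, write $C=C_p\times C_{p'}$. The next lemma is well known.

\begin{lem}\label{l:fpf}
The group $C_{p'}$ has no nontrivial fixed point on any $C$-invariant section of $K/K'$ that is a $p$-group. Moreover, $K\cap C\le K'$, and each $\theta\in\Irr(K)$ lies over at most one $C$-invariant member of $\Irr(K')$.
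\end{lem}

\begin{proof}
The Sylow $p$-subgroup $X$ of $K/K'$ satisfies $X=[X,C]$. So the $p$-group $X/[X,C_{p'}]$ equals its commutator with the $p$-group $C_p$, and is trivial. The first assertion now follows from (F2). In particular, $C$ has no nontrivial fixed point on any $C$-invariant section of $K/K'$.

The normal subgroup $(K\cap C)K'/K'$ of the nilpotent group $CK'/K'$ therefore meets the center trivially, so it is trivial. Finally, suppose that $\varphi\in\Irr(K')$ and $\varphi^k$ are both $C$-invariant, where $k\in K$. Then $C$ fixes the image of $k$ in $K/K_\varphi$, so $k\in K_\varphi$.
\end{proof}

We use the same recursive description of head characters as \cite[\S4]{A} and \cite[\S3]{N25}. If $N=C$, then $\HD(N)=\Lin(N)$. Otherwise $U=K'C$ is a proper subgroup of $N$ with Carter subgroup $C$. Then $\HD(N)$ consists of those $\chi\in\Ext(N|K)$ for which the $C$-invariant irreducible constituent of $\chi_{K'}$ lies under a member of $\HD(U)$.

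It is clear from this description that $\HD(N)$ is stable under Galois automorphisms and under the automorphisms of $N$ that stabilize $C$. Also, in both cases,
\begin{equation}\label{e:head}
\HD(N)\subseteq\Ext(N|N^\infty),\quad\text{and whether $\chi\in\HD(N)$ depends only on $\chi_{N^\infty}$.}
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $N\nor G$; the case $G=N$ is allowed. By the Frattini argument, $G=N\NG=K\NG$.

\smallskip
\emph{The bijection, and \textup{(1)}.}
We use induction on $|N|$, and prove at the same time that the degrees of head characters divide $|N:C|$. If $N=C$, take the identity map. Otherwise define a series $K=K_0>K_1>\dots>K_n=K'$ as follows. If $K_i>K'$, let $p$ be the least prime dividing $|K_i:K'|$ and put
\[
K_{i+1}=K'\,K_i^{\,p}\,[K_i,C_p].
\]
Then $K_i/K_{i+1}$ is an elementary abelian $p$-group centralized by $C_p$. It is nontrivial, because the nontrivial $p$-group $K_i/K'K_i^{\,p}$ properly contains its commutator with $C_p$. The series depends only on $N$ and $C$. Its terms are normalized by $K$ and by $\NG$, so they are normal in $G$.

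Put $N_i=K_iC$ and $G_i=K_i\NG$. Then $N\cap G_i=N_i$ because $C$ is self-normalizing in $N$, and $K\cap G_i=K_i(K\cap C)=K_i$ by Lemma~\ref{l:fpf}. By the same lemma, Proposition~\ref{p:step} applies to $K_{i+1}\le K_i\le N_i$ in $G_i$, with
\[
H=G_{i+1},\qquad P=K_{i+1}C_p,\qquad Q=K_{i+1}C_{p'}.
\]
Put $U=N_n=K'C$. Composing the $n$ bijections gives a bijection
\[
\Ext(N|K)\to\Ext(U|K'),\qquad\chi\mapsto\xi.
\]
It depends only on $N$ and $C$, and it commutes with Galois automorphisms and with the automorphisms of $N$ that stabilize $C$. The triples $(G_\chi,N,\chi)$ and $((G_n)_\xi,U,\xi)$ are isomorphic, and $\chi(1)/\xi(1)$ divides $|N:U|$. Also $\xi_{K'}$ is the $C$-invariant irreducible constituent of $\chi_{K'}$.

Thus $\chi\in\HD(N)$ if and only if $\xi_{K'}$ lies under some member of $\HD(U)$. Now $U^\infty\le K'$, so \eqref{e:head}, applied to $U$, shows that $\HD(U)\subseteq\Ext(U|K')$ and that this condition is equivalent to $\xi\in\HD(U)$. Our bijection therefore restricts to a bijection $\HD(N)\to\HD(U)$. Compose it with the bijection $\HD(U)\to\Lin(C)$ given by induction. Since $U\nor G_n$ and $\mathbf N_{G_n}(C)=\NG$, the composite has all the required properties.

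\smallskip
\emph{Proof of \textup{(2)}.}
Since $G=N\NG$, the set $\HD(N)$ is $G$-stable, and ${}^*$ matches its $G$-orbits with the $\NG$-orbits on $\Lin(C)$. In particular $|G:G_\theta|=|\NG:\NG_{\theta^*}|$. For one $\theta$ in each orbit, the Clifford correspondence, (1) and (F4) give bijections
\[
\Irr(G|\theta)\to\Irr(G_\theta|\theta)\to\Irr(\NG_{\theta^*}|\theta^*)\to\Irr(\NG|\theta^*),
\]
whose composite divides degrees by $\theta(1)$. The sets on the left partition $\mathcal A$, and those on the right partition $\Irr(\NG/C')$. We have already shown that $\theta(1)$ divides $|N:C|$.

\smallskip
\emph{Proof of \textup{(3)}.}
By (2), $k(G)\ge|\mathcal A|=k(\NG/C')$. Since $\HD(N)$ is $G$-stable, equality holds if and only if $\HD(N)=\Irr(N)$. This is so when $N$ is abelian. Conversely, suppose that $\HD(N)=\Irr(N)$. By \eqref{e:head}, every linear character of $K$ then extends to $N$, and so is $N$-invariant. Hence $K=[K,N]\le K'$, and $K=1$ by solvability. So $N=C$ and $\Irr(N)=\HD(N)=\Lin(N)$, which means that $N$ is abelian.
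\end{proof}

\end{document}
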